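# Games with Imperfect Information Are Determined, but Their Safety Value Cannot Be Approximated

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the largest probability with which a player who has imperfect information can satisfy an objective against a perfectly informed environment. For safety objectives, this value can be approximated if the player sees the state, and also if the environment is purely random. We show that in general it cannot be approximated, even in the traditional finite model with partial observations. The safety values of these games are exactly the upper semicomputable reals in $[0,1]$. For every rational $0<\varepsilon<1/2$, no algorithm distinguishes value $1-\varepsilon$ from value $\varepsilon$, and in some game of value $1-\varepsilon$ no finite-memory strategy secures more than $\varepsilon$.

Although the value cannot be computed, it always exists. By a reduction to infinite games with perfect information, we prove determinacy for all Borel objectives over visible colors and for arbitrary indistinguishability relations, even when both sides have imperfect information. A finite coBüchi game shows that it is not enough for both sides to learn the winner from the complete play.

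## 1 Introduction

In a game with imperfect information, a player repeatedly chooses an action, an environment answers with a move, and the player is told only part of what happened. Such games model controllers that watch a system through sensors. In its quantitative form, the synthesis problem asks for a randomized strategy that guarantees a given objective with the highest possible probability. We ask whether this probability can be computed to a given precision, and whether the environment can hold the player down to it.

Most known algorithms concern probability 1. In games *à la Reif*, where the observations are produced by a finite automaton [Rei84], almost-sure reachability and Büchi objectives are decidable [CDHR07]. Doyen and Soullard [DS24] extend this to regular games, in which information is described by an indistinguishability relation [BD20, BDS23]. They also look for a reduction to simpler games that would handle randomized strategies for all objectives, and they show that the natural candidate fails.

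Comparing the value with a threshold is undecidable, even for probabilistic automata [Paz71] (see the tables in [CDH13, LRAZK26]). The best one can hope for is therefore approximation. For reachability this too is impossible [CL89, MHC03], which is the source of recent negative results for games with a hidden state [CLSZ26]. Safety has looked more promising. Finite-horizon values converge to the safety value from above, so it would suffice that finite-memory strategies approach it from below. They do so in partially observable Markov decision processes, where the environment is random, and there the safety value can be approximated [BBBFV, CSZ22]. It is also computable, and even algebraic, in concurrent stochastic games, where the state is visible [dAM04]. To our knowledge, the case with both a hidden state and an adversary was open.

Our main result settles this case (Section 3). Every upper semicomputable real in $[0,1]$ is the safety value of a game à la Reif, and no other real is. The construction is effective. It follows that no nontrivial approximation is possible, and that finite-memory strategies can lose almost the entire value.

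A simple bet explains the idea. Suppose the player writes two numbers $i$ and $j$ in unary, and is supposed to make them equal. Following Freivalds [Fre81], a finite automaton with coins can reward her with probability proportional to $2^{-i-j}$ and penalize her with probability proportional to $(4^{-i}+4^{-j})/2$. The bet is fair if $i=j$, and unfavorable otherwise. Condon and Lipton [CL89] repeat such bets to check the halting computations of a counter machine. Their method needs a player who wants the bets to be settled. A safety player does not: she is content to lie once, when the numbers are large, or to write a number that never ends. We let the environment make her start over as often as it likes, and let it secretly place a bet where she is likely to lie.

Two difficulties arise. First, the environment sees every coin, whereas in protocols with competing provers [FS92] the coins are private. It must gain nothing by interrupting a bet. Second, the player randomizes, so the first number of a bet may already be a lie, and this can mask a later lie. We control the masking by an inequality that links consecutive bets. We then let the counters themselves determine the odds, which gives the exact value.

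In Section 4 we give a reduction that does apply to all Borel objectives. Its target is an infinite game with perfect information, and it shows that the games of [DS24] are determined for every indistinguishability relation. Determinacy was known when all moves are eventually revealed [Mar98, Shm11, AL15] and when both sides have the same information [GRSVZ16]. It fails for hidden objectives, even if one side is perfectly informed [Shm11, GRSVZ16]. Our proof adapts Shmaya's method [Shm11] to moves that stay hidden forever. We also show that determinacy can fail if both sides merely learn who won, a weaker hypothesis that we believe was first suggested in [Shm11].

The three longer proofs are in the appendix.

## 2 Definitions

### 2.1 Basic notions

*Regular functions.* A function on $\Gamma^*$ is *regular* if it is computed by a Moore machine, that is, a finite deterministic automaton whose states carry outputs. For a function $\lambda$ on $\Gamma^*$, we write $\hat\lambda(c_1c_2\ldots)=\lambda(c_1)\lambda(c_1c_2)\ldots$ for its sequence of values along a finite or infinite word.

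*Semicomputable reals.* A real is *upper semicomputable* if it is the infimum of a computable sequence of rationals. Some of these reals are not computable.

*Counter machines.* A machine with four counters has a finite set $Q$ of control states, an initial state $q_0$, an update function $\delta:Q\to\mathbb Z^4$, and a function $\mathrm{next}:Q\times 2^{\{1,2,3,4\}}\to Q$. Each update is zero or changes one counter by $\pm1$. The *run* starts from $x_0=0$ and is given by
$$x_{t+1}=x_t+\delta(q_t),\qquad q_{t+1}=\mathrm{next}(q_t,\{k\mid x_t(k)=0\}).$$
We only use machines whose run stays in $\mathbb N^4$. Two counters suffice to simulate a Turing machine [Min67].

*Biased walks.* Given $N\ge1$ and $\theta>0$, define for $z\in\{-N,\dots,N\}$
$$\varphi_\theta(z)=\frac{\sum_{j=0}^{z+N-1}\theta^{-j}}{\sum_{j=0}^{2N-1}\theta^{-j}},\qquad F(\theta)=\varphi_\theta(0)=\frac{\theta^N}{1+\theta^N}.$$
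Then $\varphi_\theta(-N)=0$, $\varphi_\theta(N)=1$, and $F$ is continuous and strictly increasing. Suppose that $|z|<N$ and that $z$ goes up by one with probability $P_+$, goes down by one with probability $P_-$, and otherwise stays. Then
$$\text{the expected change of }\varphi_\theta(z)\text{ has the sign of }P_+-\theta P_-.\tag{1}$$

### 2.2 Games with imperfect information

We use the model of [DS24]. A game has finite sets $A$ of actions and $\Gamma$ of moves, and a surjection $\mathsf{act}:\Gamma\to A$. In each round the player picks an action $a$, and the environment then picks a move $c$ with $\mathsf{act}(c)=a$. Finite sequences of moves are *histories*, and infinite ones are *plays*.

An *indistinguishability relation* is an equivalence $\sim$ on histories that relates only histories of equal length, and such that $\tau c\sim\tau'c'$ implies $\tau\sim\tau'$ and $\mathsf{act}(c)=\mathsf{act}(c')$. A function on histories is *information consistent* if it is constant on the classes of $\sim$.

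The game has an information-consistent coloring $\lambda:\Gamma^*\to C$, with $C$ finite. A Borel *objective* $L\subseteq C^\omega$ defines the winning condition $W=\hat\lambda^{-1}(L)$. For $C=\{0,1\}$, the safety objective is $\mathsf{Safe}=0^\omega$ and the coBüchi objective is $\{0,1\}^*0^\omega$.

A game is *à la Reif* if $\lambda$ is regular and there is a regular observation function $o$ such that $\tau\sim\tau'$ exactly when $\hat o(\tau)=\hat o(\tau')$. Such a game has a finite description.

In Section 4 the environment may have imperfect information too. A *two-sided game* is played on a tree of words over a finite alphabet, without leaves. The player (side 1) appends a letter at even depths, and the environment (side 2) does so at odd depths. Side $i$ has an equivalence $\sim_i$ that relates only nodes of equal depth and is closed under taking prefixes. At the depths where side $i$ moves, $\sim_i$-equivalent nodes offer the same letters, and $\tau c\sim_i\tau'c'$ implies $c=c'$. The previous model is the special case in which a round is written as two letters $\mathsf{act}(c)\,c$ and $\sim_2$ is the identity.

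### 2.3 Strategies and value

A strategy $\alpha$ of the player is an information-consistent map from histories to distributions over actions. A strategy $\beta$ of the environment maps a history and an action to a distribution over the moves allowed by that action. In a two-sided game, each side's strategy must be consistent with its own relation. A pair of strategies defines a probability measure $\Pr^{\alpha,\beta}$ on plays.

The strategy $\alpha$ *secures* $p$ if $\Pr^{\alpha,\beta}(W)\ge p$ for all $\beta$. The *lower* and *upper values* are
$$\sup_\alpha\inf_\beta\Pr{}^{\alpha,\beta}(W)\qquad\text{and}\qquad\inf_\beta\sup_\alpha\Pr{}^{\alpha,\beta}(W).$$
If they are equal, the game is *determined* and this number is its *value*. The following fact is standard [Shm11, GRSVZ16]. It applies to every closed set of plays.

**Lemma 1.** *In a two-sided game, let $W=\bigcap_nW_n$, where $W_1\supseteq W_2\supseteq\cdots$ and each $W_n$ depends on finitely many letters. Then the game is determined for $W$, and its value is the infimum of the values for the $W_n$.*

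*Proof.* The game for $W_n$ is finite and has perfect recall. By the minimax theorem and Kuhn's theorem [Kuh53], it has a value and an optimal strategy $\alpha_n$. Let $p$ be the infimum of these values. The upper value for $W$ is at most $p$. A pointwise limit of a subsequence of $(\alpha_n)$ secures $p$ for every $W_n$, and hence for $W$. ∎

## 3 Quantitative Safety

In this section the objective is $\mathsf{Safe}$, so every game has a value by Lemma 1.

**Theorem 2.** *Given a rational $0<\varepsilon<1/2$ and a program that computes a sequence $(v_j)_{j\ge1}$ of rationals in $[\varepsilon,1-\varepsilon]$, one can construct a game à la Reif whose safety value is $\inf_jv_j$.*

**Corollary 3.**

1. *The safety values of games à la Reif are exactly the upper semicomputable reals in $[0,1]$.*
2. *Let $0<\varepsilon<1/2$ be rational. Given a game à la Reif whose safety value is either $\varepsilon$ or $1-\varepsilon$, it is undecidable which is the case.*

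*Proof.* (1) The value for $n$ rounds is the value of a finite matrix game with entries 0 and 1, so it is a rational computable from $n$. By Lemma 1, the safety value is upper semicomputable. Conversely, the values 0 and 1 are trivial to obtain. If $v=\inf_jv_j$ lies in $(0,1)$, choose $\varepsilon$ with $\varepsilon<v<1-\varepsilon$ and apply Theorem 2 to $\min(v_j,1-\varepsilon)$.

(2) Given a Turing machine, let $v_j=\varepsilon$ if it halts within $j$ steps, and $v_j=1-\varepsilon$ otherwise. ∎

The gap in item 2 cannot be widened to 0 versus 1. Indeed, the value is 1 exactly when the player can surely stay safe for every finite horizon, and hence forever. This is decidable [Rei84].

We now fix $\varepsilon$ and $(v_j)$, let $v=\inf_jv_j$, and prove Theorem 2.

### 3.1 Weights and odds

Let $\gamma=10^{-7}$, $\kappa_0=1-\gamma$ and $\kappa_1=1+\gamma$. Consider the two vectors
$$b_0=\left(\tfrac16,\tfrac12,\tfrac12,\tfrac12\right),\qquad b_1=\left(\tfrac12,\tfrac14,\tfrac12,\tfrac12\right),$$
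with coordinates $b_{ik}$. For $y\in\mathbb Z^4$ define
$$w_{ik}(y)=b_{ik}^{\,y(k)+1},\qquad g_i(y)=\prod_{k=1}^4w_{ik}(y)^2.$$
The *weight* and the *odds* of $y$ are
$$g(y)=g_0(y)+g_1(y),\qquad \kappa(y)=\frac{\kappa_0\,g_0(y)+\kappa_1\,g_1(y)}{g(y)}.$$
One update of a counter machine changes the weight by a factor between $1/36$ and $36$. Since
$$\frac{g_1(y)}{g_0(y)}=\frac{9^{\,y(1)+1}}{4^{\,y(2)+1}},$$
the odds depend only on the first two counters. They increase with $y(1)$, decrease with $y(2)$, and lie in $(\kappa_0,\kappa_1)$. Moreover $\kappa(0)=1+5\gamma/13>1$.

We can therefore compute $N$ such that $F(\kappa_0)<\varepsilon$ and $F(\kappa(0))>1-\varepsilon$. Let $\kappa_*\in(\kappa_0,\kappa(0))$ be the real with $F(\kappa_*)=v$. The construction does not need to compute $\kappa_*$.

**Lemma 4.** *One can construct a counter machine whose run has the following properties.*

1. *$\kappa(x_t)\ge\kappa_*$ for all $t$.*
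2. *For every $\theta>\kappa_*$, there are arbitrarily long intervals of indices $t$ on which $\kappa(x_t)\le\theta$.*

*Proof.* The machine does all its computing on counters 3 and 4, and proceeds in stages $j=1,2,\ldots$ Let $u_j=\min(v_1,\dots,v_j)$. In stage $j$ it searches for integers $n_1,n_2$, no smaller than the current values of counters 1 and 2, such that
$$u_j\le F(\kappa(n_1,n_2,0,0))\le u_j+1/j.$$
It then raises counter 1 to $n_1$, raises counter 2 to $n_2$, and idles for $j$ steps, in this order.

The search ends. As $\log9/\log4$ is irrational, the numbers $n_1\log9-n_2\log4$ are dense in $\mathbb R$, whatever lower bounds are imposed on $n_1$ and $n_2$. So the candidate values, which are computable rationals, are dense in $(F(\kappa_0),F(\kappa_1))$. This interval contains $[\varepsilon,1-\varepsilon]$.

The odds start above $\kappa_*$. In each stage they first rise, and then fall to a value at least $\kappa_*$. This gives item 1. The idle periods give item 2, since $u_j+1/j$ tends to $v$. ∎

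From now on, $(q_t,x_t)_{t\ge0}$ is the run of this machine.

### 3.2 Construction

We describe the game by means of a referee with finitely many states. The referee keeps a *score* $z\in\{-N,\dots,N\}$, which starts at 0 and is frozen once $|z|=N$. The color is 1 exactly when $z=-N$.

*Actions and observations.* An action consists of a letter in $\{\bullet,\#\}$ and a number $r\in\mathbb Z_m$, where $m$ is fixed below. A move consists of the action and a *reply*, made of a number $r'\in\mathbb Z_m$, a *reset* bit and a *test* bit. The player observes her action, the reset bit and the color, and nothing else. In each round the referee processes the letter first, then the reset bit, and then the test bit.

*Coins.* The referee's random choices are simulated as in [CDGH15]. The *coin* of a round is $r+r'\bmod m$, where $r$ comes from the current action and $r'$ from the previous reply ($r'=0$ in the first round). The referee's one-round transition probabilities, given below, are finitely many rationals. We take for $m$ a common denominator, so that one uniform coin implements all the choices of a round.

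If the player draws her numbers uniformly, each coin is uniform given the entire past. If the environment draws its numbers uniformly, the coins after the first are uniform and independent of each other, and the number $r$ has no influence on their distribution.

*Sessions.* Resets divide the play into *sessions*. The letters of a session are read as a sequence of vectors $X_0,X_1,\ldots$, where $(n_1,n_2,n_3,n_4)$ is written as the four *blocks*
$$\bullet^{n_1}\#\;\bullet^{n_2}\#\;\bullet^{n_3}\#\;\bullet^{n_4}\#.$$
The first four letters of a session are read as $\#$ whatever the player chooses, so $X_0=0$. If an infinite sequence of letters contains finitely many $\#$, then the unfinished vector and all later ones are denoted by $\bot$.

The referee keeps a control state, which is $q_0$ at the start of each session. When a vector is complete, the referee applies $\mathrm{next}$ to the set of its zero coordinates. Thus, if $X_s=x_s$ for all $s<t$, the control state is $q_t$ when $X_t$ begins.

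*Tests.* Suppose that the test bit is set, that no test is running, and that a vector $X_t$ begins in the next round. Then a test starts in that round. Let $\Delta$ be the update of the current control state. The referee draws:

- an index $i\in\{0,1\}$ and a sign, where $(i,+)$ has probability $\kappa_i/4$ and $(i,-)$ has probability $1/4$;
- exponents $(e_k,f_k)$ for $k=1,\dots,4$. In a positive test they are all $(1,1)$. In a negative test each is $(2,0)$ or $(0,2)$, uniformly and independently.

The test then undergoes the following independent trials:

- an initial trial, with success probability $\prod_kb_{ik}^{\,e_k(\Delta(k)+1)+f_k}$;
- for each $\bullet$ in block $k$ of $X_t$, a trial with success probability $b_{ik}^{\,e_k}$;
- for each $\bullet$ in block $k$ of $X_{t+1}$, a trial with success probability $b_{ik}^{\,f_k}$.

At the first failure, the test ends without effect. Otherwise it is completed at the end of $X_{t+1}$, or already at the end of $X_t$ if all $f_k$ are zero. A completed test adds $+1$ or $-1$ to the score, according to its sign.

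A reset interrupts a running test. An interrupted positive test adds $+1$, and an interrupted negative test has no effect. This rule is what makes it harmless that the environment sees the coins.

The referee's state is finite and is a deterministic function of the moves, so we have defined a game à la Reif.

### 3.3 Correctness

Put $w_{ik}(\bot)=g(\bot)=0$ and $\bot+\Delta=\bot$. Consider a test with uniform coins and no reset, where $X_t=x$ and $X_{t+1}=y$. Multiplying the success probabilities shows that it adds $+1$ with probability $\mathrm{up}_\Delta(x,y)/4$ and $-1$ with probability $\mathrm{down}_\Delta(x,y)/4$, where
$$\mathrm{up}_\Delta(x,y)=\sum_i\kappa_i\prod_kw_{ik}(x+\Delta)\,w_{ik}(y),\qquad \mathrm{down}_\Delta(x,y)=\sum_i\prod_k\frac{w_{ik}(x+\Delta)^2+w_{ik}(y)^2}{2}.$$
These formulas also hold when $y=\bot$, because only a test with all $f_k=0$ can then be completed. If $x=\bot$, then $y=\bot$ and both quantities vanish.

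For $\theta\in[\kappa_0,\kappa_1]$, the *advantage* of the environment is
$$S^\theta_\Delta(x,y)=\theta\cdot\mathrm{down}_\Delta(x,y)-\mathrm{up}_\Delta(x,y).$$

**Lemma 5.**

1. *If $x\ne\bot$ and $y=x+\Delta$, then $\mathrm{down}_\Delta(x,y)=g(y)$ and $\mathrm{up}_\Delta(x,y)=\kappa(y)g(y)$.*
2. *If $x\ne\bot$ and $y\ne x+\Delta$, then $S^\theta_\Delta(x,y)\ge\big(g(x+\Delta)+g(y)\big)/100$.*
3. *In all cases, $S^\theta_\Delta(x,y)\ge-72\gamma\,g(x)$.*

*Proof.* Item 1 is immediate from the formulas.

For item 2, write $u=w_{ik}(x+\Delta)$ and $w=w_{ik}(y)$. We always have $uw\le(u^2+w^2)/2$. In some coordinate $k$, one of $u,w$ is at least twice the other, and there $uw\le\frac45\cdot(u^2+w^2)/2$. Hence $\mathrm{up}\le\frac45\kappa_1\cdot\mathrm{down}$, and
$$S^\theta_\Delta(x,y)\ge\left(\kappa_0-\tfrac45\kappa_1\right)\mathrm{down}\ge0.16\cdot\mathrm{down}.$$
Expanding the product gives $\mathrm{down}\ge(g(x+\Delta)+g(y))/16$.

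For item 3, the advantage can be negative only in the case of item 1. There it equals $(\theta-\kappa(y))g(y)\ge-2\gamma\cdot36\,g(x)$. ∎

**Lemma 6.** *The player can secure $v$.*

*Proof.* In every session the player writes $x_0,x_1,\ldots$, and she draws her numbers $r$ uniformly. Fix a strategy of the environment, and condition on the history at the start of a test on $X_t$.

The test ends within a bounded number of rounds. Without a reset, Lemma 5 shows that it would add $+1$ with probability $\kappa(x_{t+1})g(x_{t+1})/4$ and $-1$ with probability $g(x_{t+1})/4$. For every sequence of coins, an interruption can only increase the effect of the test on the score. By Lemma 4, the actual probabilities therefore satisfy $P_+\ge\kappa_*P_-$.

Let $z_j$ be the score after the $j$-th test, kept constant if there are no further tests. By (1), $\varphi_{\kappa_*}(z_j)$ is a submartingale. Hence
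$$\Pr(z_j\ne-N)\ge\mathbb E[\varphi_{\kappa_*}(z_j)]\ge F(\kappa_*)=v$$
for all $j$. Letting $j$ tend to infinity proves the claim. ∎

The converse rests on the next lemma. Let $E_t$ be the event that $X_s=x_s$ for all $s<t$. The environment can check this event before it starts a test on $X_t$.

**Lemma 7.** *For every $\theta\in(\kappa_*,\kappa_1]$ there are $T\in\mathbb N$ and $c>0$ with the following property. For every probability distribution on infinite sequences of letters with $X_0=0$, there is $t<T$ such that*
$$s_t:=\mathbb E\left[\mathbf 1_{E_t}\cdot S^\theta_{\delta(q_t)}(X_t,X_{t+1})\right]>c.$$

The proof (Appendix A) measures the lies at position $t$ by their weight. A lie at position $t$ may help the player in test $t$, but it costs her much more in test $t-1$. So if no test has a noticeable advantage, lies stay rare at every position. But then, during a long idle period of the machine, the tests have a noticeable advantage even without lies.

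It is essential that $c$ does not depend on the distribution. The environment can then find a good test in every session, and the score is driven to a boundary (Appendix B).

**Lemma 8.** *For every strategy $\alpha$ of the player and every $\theta\in(\kappa_*,\kappa_1]$, there is a strategy $\beta$ with $\Pr^{\alpha,\beta}(\mathsf{Safe})\le F(\theta)$.*

By Lemma 6 the value is at least $v$. By Lemma 8, letting $\theta$ decrease to $\kappa_*$, it is at most $v$. This proves Theorem 2.

A strategy has *finite memory* if it is computed by a Moore machine that reads observations and outputs distributions over actions, with arbitrary real probabilities.

**Theorem 9.** *For every rational $0<\varepsilon<1/2$, there is a game à la Reif of safety value $1-\varepsilon$ in which no finite-memory strategy secures more than $\varepsilon$.*

*Proof.* Fix a game à la Reif and the transitions of a Moore machine. Once the outputs are chosen, the environment faces a finite Markov decision process on the product. The probability secured from each state is the greatest function $u$, with values in $[0,1]$, that vanishes at color 1 and satisfies
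$$u(s)\le\sum_{a}\alpha(s)(a)\cdot\min_{\mathsf{act}(c)=a}u(s\cdot c).$$
Here $\alpha(s)$ is the output in state $s$, and $s\cdot c$ is the successor of $s$ under the move $c$. So the existence of outputs that secure more than $\varepsilon$ is a first-order sentence over the reals, and it is decidable [Tar51].

Hence the games in which some finite-memory strategy secures more than $\varepsilon$ form a recursively enumerable set. If this set contained every game of value $1-\varepsilon$, then by the proof of Corollary 3 the non-halting Turing machines would be recursively enumerable. ∎

Our construction needs the player to see the resets. We do not know whether the safety value can be approximated when she sees only her own actions and the color.

## 4 Reductions

Corollary 3 bears on the search for generic reductions in [DS24]. Finite concurrent stochastic games with rational probabilities have computable algebraic safety values. So no reduction to them can preserve the safety value of games à la Reif, and no effective reduction can preserve it within a fixed error below $1/2$.

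In the other direction, the first part of the proof of Corollary 3 applies whenever $\sim$ and $\lambda$ are computable. Thus every such game, and in particular every game given by a two-tape automaton, has the same safety value as some game à la Reif.

We now show that a reduction to perfect information exists for all Borel objectives, if the target game may be infinite.

### 4.1 Reduction to perfect information

In a two-sided game, say that side $i$ *never distinguishes* two plays if all their prefixes of equal length are $\sim_i$-equivalent.

**Theorem 10.** *Let $f$ be a continuous map from the plays of a two-sided game to a compact metric space $(Y,d)$. Suppose that $f(\pi)=f(\pi')$ whenever one of the sides never distinguishes $\pi$ and $\pi'$. Then the game is determined for $W=f^{-1}(L)$, for every Borel set $L\subseteq Y$.*

Shmaya's theorem [Shm11] is the case where $f$ is the identity. Taking $f=\hat\lambda$ gives the result for the model of [DS24].

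**Corollary 11.** *Every game with imperfect information and an information-consistent coloring is determined for every Borel objective, whatever its indistinguishability relation.*

We use Martin's theorem in the following form ([Mar98, MS98]; see also the appendix of [Shm11]).

> A turn-based stochastic game with perfect information, played on a finitely branching tree with a Borel winning set $Z$, has a value $v^*$. For every $\varepsilon>0$, the first player can secure $v^*-\varepsilon$ for some closed subset of $Z$, and the second player can secure $1-v^*-\varepsilon$ for some closed subset of the complement of $Z$.

These strategies can be taken pure, since for a closed set it is optimal to move to a successor of best value.

As in [Shm11], the two sides will announce how they intend to randomize, and chance will randomize for them. In our version, chance never reveals the moves. It reveals only approximations of $f$, which either side could almost have produced alone. Fix $\varepsilon>0$ and let $\varepsilon_n=\varepsilon\,2^{-n-1}$. Distances between distributions are taken in total variation.

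*Signals.* For $k\ge1$, let $Y_k\subseteq Y$ be a finite set at distance less than $2^{-k}$ from every point of $Y$. Let $\psi_k(y)$ be the distribution on $Y_k$ that gives $s$ a probability proportional to $\max(0,2^{-k}-d(y,s))$. It depends continuously on $y$.

Choose depths $0<n_1<n_2<\cdots$ with the following property. If two plays have prefixes of length $n_k$ that are equivalent for one of the sides, then their images under $f$ are within $2^{-k}$, and their images under $\psi_k\circ f$ are within $\varepsilon_k$. Such depths exist by compactness. Otherwise a sequence of violating pairs would converge to two plays that one side never distinguishes, but whose images differ.

For each node $\tau$ of depth $n_k$, fix a play $\pi_\tau$ through $\tau$, and let $\sigma(\tau)=\psi_k(f(\pi_\tau))$. Then:

- **(S1)** If $\tau\sim_i\tau'$ for some $i$, then $\sigma(\tau)$ and $\sigma(\tau')$ are within $\varepsilon_k$.
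- **(S2)** Every point in the support of $\sigma(\tau)$ is within $2^{1-k}$ of $f(\pi)$, for every play $\pi$ through $\tau$.

*Rules.* For each $n$ and each nonempty set of letters, fix a finite $\varepsilon_n$-dense set of distributions on these letters. A *rule of depth $n$* assigns such a distribution, on the available letters, to every node of depth $n$. It must be consistent with the relation of the side that moves at that depth. There are finitely many rules of each depth.

*The game $\mathcal G^*$.* At step $n=0,1,\ldots$, the side that moves at depth $n$ publicly announces a rule. Given the announcements so far, the *likelihood* of a node is the product of two factors:

- the probability that the rules give to its letters;
- the probability that $\sigma$, applied to its prefixes, gives to the signals already announced.

After step $n_k-1$, chance draws a node $\tau$ of depth $n_k$ in proportion to its likelihood, draws a *signal* $s_k$ from $\sigma(\tau)$, announces $s_k$, and forgets $\tau$. Only signals of positive probability are legal moves, so some node always has positive likelihood.

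By (S2), $d(s_k,s_l)\le2^{1-k}+2^{1-l}$ in every play $\pi^*$ of $\mathcal G^*$. The signals therefore converge to a point $f^*(\pi^*)$, and $f^*$ is continuous. The player wins $\mathcal G^*$ if $f^*(\pi^*)\in L$. By Martin's theorem, $\mathcal G^*$ has a value $v^*$.

**Lemma 12.** *The lower value for $W$ is at least $v^*-3\varepsilon$, and the upper value is at most $v^*+3\varepsilon$.*

A good strategy in $\mathcal G^*$ yields only a good response to each known strategy of the opponent. However, all these responses aim at the same closed subset of $W$, so Lemma 1 merges them into one strategy (Appendix C). Since $\varepsilon$ is arbitrary, Theorem 10 follows.

### 4.2 Counterexample

The hypothesis of Theorem 10 implies that each side can tell the winner from its own view of the complete play. We show that this consequence alone does not give determinacy.

Fix $m\ge2$. In each round, the player either *stops* or picks $r\in\mathbb Z_m$. If she does not stop, the environment either *waits* or *tosses* by picking $r'\in\mathbb Z_m$. A toss is a *hit* if $r+r'=0$, and a *miss* otherwise. Besides their own choices, the two sides observe the following.

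- The player sees each hit when it occurs. She cannot tell a miss from waiting.
- Each time it tosses, the environment is told the result of its previous toss.
- A stop ends the game, and both sides are told the winner.

If the player stops, she wins exactly when some hit has occurred and the latest toss was a miss. If she never stops, she wins exactly when there are finitely many hits.

This is a coBüchi condition: give color 1 to each hit, and to all rounds after a losing stop. The player sees the colors. The environment learns the result of every toss except possibly the last, and that one does not affect whether there are finitely many hits. So both sides learn the winner.

*The upper value is at least $1-1/m$.* Fix $\beta$ and $\varepsilon>0$, and let the player draw $r$ uniformly. Choose $n$ such that, if she never stops, the probability that there is a first hit and it comes after round $n$ is at most $\varepsilon$. She stops in round $n+1$ if she has seen a hit, and otherwise she never stops.

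Outside the event of probability at most $\varepsilon$, she loses only if the last toss in the first $n$ rounds is a hit. A toss in round $j$ is a hit with probability $1/m$. The environment learns nothing about it before tossing again, so its probability of waiting through rounds $j+1,\dots,n$ is the same after a hit as after a miss. Summing over $j$, the last toss is a hit with probability at most $1/m$.

*The lower value is 0.* Fix $\alpha$ and $\varepsilon>0$. Consider a view of the player that ends with a hit in round $j$, and suppose that she is shown no further hit. The probability that she stops at some round later than $j+h$ tends to 0 as $h$ grows. There are finitely many such views for each $j$, so some $h(j)\ge1$ makes this probability at most $\varepsilon2^{-j}$ for all of them.

The environment tosses, with $r'$ uniform, in rounds $j_1=1$ and $j_{k+1}=j_k+h(j_k)$, and it waits in all other rounds. At a winning stop, the latest hit occurred in some round $j_k$, and the stop comes after the miss in round $j_{k+1}$. So a winning stop has probability at most $\sum_k\varepsilon2^{-j_k}\le\varepsilon$. Almost every play without a stop contains infinitely many hits. The player thus wins with probability at most $\varepsilon$.

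**Theorem 13.** *For every $m\ge2$, there is a two-sided coBüchi game with finite-state observations in which both sides learn the winner of every play, the lower value is 0, and the upper value is at least $1-1/m$.*

## A Proof of Lemma 7

Let $\eta=\min(\gamma,(\theta-\kappa_*)/2)$. By Lemma 4, there is a finite interval $I$ of more than $1/(50\eta)$ indices such that $\kappa(x_{t+1})\le\theta-\eta$ for all $t\in I$. Let
$$T=1+\max I,\qquad c=\frac\eta4\cdot2^{-T}\cdot\min_{t\le T}g(x_t).$$
These constants do not depend on the distribution. Suppose, for a contradiction, that some distribution has $s_t\le c$ for all $t<T$.

Let $p_t=\Pr(E_t)$. The event $E_t\setminus E_{t+1}$ says that the first lie is at position $t$. Define
$$D_t=\mathbb E\left[\mathbf 1_{E_t\setminus E_{t+1}}\cdot\big(g(x_t)+g(X_t)\big)\right],\qquad d_t=\frac{D_t}{p_t\,g(x_t)}\quad\text{when }p_t>0.$$
Then $d_t\ge0$. Also $p_0=1$ and $d_0=0$, because $X_0=x_0$. Since $D_t\ge(p_t-p_{t+1})\,g(x_t)$, we have
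$$p_{t+1}\ge(1-d_t)\,p_t.\tag{2}$$

Split $E_t$ into the three events $E_{t+2}$, $E_{t+1}\setminus E_{t+2}$ and $E_t\setminus E_{t+1}$. Applying items 1, 2 and 3 of Lemma 5 to them, respectively, gives
$$s_t\ \ge\ p_{t+2}\,\big(\theta-\kappa(x_{t+1})\big)\,g(x_{t+1})+\frac{D_{t+1}}{100}-72\gamma\,D_t.\tag{3}$$

We show by induction that $p_t\ge2^{-t}$ and $d_t\le1/2$ for all $t\le T$. This holds for $t=0$. Suppose it holds for some $t<T$. By (2), $p_{t+1}\ge p_t/2\ge2^{-t-1}$. Multiply (3) by $100/(p_{t+1}g(x_{t+1}))$, and use the two bounds
$$\frac{100\,s_t}{p_{t+1}\,g(x_{t+1})}\le25\eta,\qquad \frac{7200\,\gamma\,D_t}{p_{t+1}\,g(x_{t+1})}\le7200\,\gamma\cdot2\cdot36\cdot d_t\le\frac{d_t}2.$$
We obtain
$$d_{t+1}\ \le\ \frac{d_t}2+100\,\frac{p_{t+2}}{p_{t+1}}\,\big(\kappa(x_{t+1})-\theta\big)+25\eta.\tag{4}$$
As $p_{t+2}\le p_{t+1}$, $\kappa(x_{t+1})-\theta\le2\gamma$ and $\eta\le\gamma$, this gives $d_{t+1}\le1/4+225\gamma\le1/2$. The induction is complete, and (4) holds for all $t<T$.

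Now let $t\in I$. By (2), $p_{t+2}/p_{t+1}\ge1-d_{t+1}\ge1/2$. So (4) yields
$$d_{t+1}\le\frac{d_t}2-50\eta+25\eta\le d_t-25\eta.$$
Across $I$, the sequence $(d_t)$ therefore decreases by more than $1/2$. This is impossible, since it stays in $[0,1/2]$. ∎

## B Proof of Lemma 8

Let $c$ be given by Lemma 7. The environment always draws $r'$ uniformly and independently. It resets in the first round, and it plays each later session as follows, as long as $|z|<N$.

Condition on the history at the start of the session, except for the last number $r'$, which remains uniform. Let $\mu$ be the distribution of the infinite sequence of letters that $\alpha$ would produce from then on, if every further observation showed color 0 and no reset. As usual, the first four letters are read as $\#$. The distribution $\mu$ depends only on the player's past observations. Let $t$ be the index given by Lemma 7 for $\mu$.

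The environment starts a test on $X_t$ if $E_t$ occurs, and it starts no other test. It resets at the end of the $n$-th round of the session, whatever has happened, where $n$ is chosen below.

The player observes neither the numbers $r'$ nor the test, and the color cannot change before the test ends. The effect of the session on the score is therefore distributed as if the letters were drawn from $\mu$ and the coins were uniform and independent of the letters. Let $P_+(n)$ and $P_-(n)$ be the probabilities that this effect is $+1$ and $-1$. On $E_t$ the test uses the update $\Delta=\delta(q_t)$. Hence
$$\lim_{n\to\infty}P_-(n)=\tfrac14\,\mathbb E_\mu\left[\mathbf 1_{E_t}\,\mathrm{down}_\Delta(X_t,X_{t+1})\right],\qquad P_+(n)\le\tfrac14\,\mathbb E_\mu\left[\mathbf 1_{E_t}\,\mathrm{up}_\Delta(X_t,X_{t+1})\right]+R(n),$$
where $R(n)$ is the probability that the reset interrupts a positive test.

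A positive test reads at most eight letters $\#$, and it survives each $\bullet$ with probability at most $1/2$. On $E_t$ it starts at a fixed round of the session. So $R(n)$ tends to 0. Since $s_t>c$, the environment can choose $n$ such that
$$\theta P_-(n)-P_+(n)\ge c/8.$$

In every session with $|z|<N$, we thus have $P_+\le\theta P_-$ and $P_-\ge c/16$. All sessions are finite. By the second inequality, any $2N$ consecutive sessions bring the score to a boundary with conditional probability at least $(c/16)^{2N}$. So the score almost surely reaches $N$ or $-N$.

By the first inequality and (1), $\varphi_\theta(z)$, sampled between sessions, is a bounded supermartingale. Therefore
$$\Pr{}^{\alpha,\beta}(\mathsf{Safe})=\Pr(z\text{ reaches }N)\le\varphi_\theta(0)=F(\theta).\qquad∎$$

## C Proof of Lemma 12

We prove the bound on the lower value. The other bound follows by exchanging the two sides and complementing $L$.

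By Martin's theorem, the player has a pure strategy $\alpha^*$ in $\mathcal G^*$ that secures $v^*-\varepsilon$ for a closed set $K^*$ of winning plays. The set $f^*(K^*)$ is compact and contained in $L$. So
$$K=f^{-1}(f^*(K^*))$$
is a closed subset of $W$.

Let $\beta$ be any strategy of the environment in the original game. For each odd $n$, choose a rule $\rho_n$ that is within $\varepsilon_n$ of $\beta$ at every node of depth $n$. Let $\beta^*$ be the strategy in $\mathcal G^*$ that announces these rules whatever happens. We compare two random processes.

*The ideal process.* A play $\pi$ is built letter by letter. At odd depths, the letter is drawn by the rule $\rho_n$. At even depths, it is drawn by the rule that $\alpha^*$ selects after the rules and signals so far. On reaching a node $\tau$ of depth $n_k$, a signal is drawn from $\sigma(\tau)$.

The rules are determined by the signals. By induction on the depth, the joint probability of a node and a sequence of signals is the likelihood of that node. So each signal, given the earlier ones, has the distribution prescribed by chance in $\mathcal G^*$. The rules and signals thus form a random play $\pi^*$ of $\mathcal G^*$ under $\alpha^*$ and $\beta^*$. By (S2), $f^*(\pi^*)=f(\pi)$. Hence $\pi\in K$ with probability at least $v^*-\varepsilon$.

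*The real process.* We make two changes.

- The environment draws its letters by $\beta$, although $\alpha^*$ is still fed the rules $\rho_n$.
- The signal at $\tau$ is drawn from $\sigma(\tilde\tau)$, where $\tilde\tau$ is a fixed representative of the $\sim_1$-class of $\tau$.

If the signals become illegal in $\mathcal G^*$, the player continues with some fixed strategy.

As long as the two processes agree, the letter at depth $n$ has distributions within $\varepsilon_n$ in them. By (S1), the $k$-th signal has distributions within $\varepsilon_k$. The processes can therefore be coupled so that they differ with probability at most $2\varepsilon$. In the real process, $\pi\in K$ with probability at least $v^*-3\varepsilon$.

In the real process, the player can draw the signals herself. Once we fix the random numbers used for these draws, her behavior is a strategy consistent with $\sim_1$, because this relation is closed under prefixes. By averaging over these numbers,
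$$\sup_\alpha\Pr{}^{\alpha,\beta}(K)\ge v^*-3\varepsilon.$$

The set $K$ does not depend on $\beta$, so the upper value for $K$ is at least $v^*-3\varepsilon$. By Lemma 1, so is the lower value for $K$. Since $K\subseteq W$, the lower value for $W$ is at least $v^*-3\varepsilon$. ∎
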